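\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\DD}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\cR}{\mathcal R}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Ai}{Ai}

\begin{document}
\title[The optimal radius in Cartan's conjecture]{The optimal radius in Cartan's conjecture\\ for six functions and a parity law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\it Mathematics Subject Classification}: Primary 30D45; Secondary 32H30 and 32Q45}

\begin{abstract}
Let $R_p$ be the largest radius on which Cartan's conjecture holds for $p$ zero-free holomorphic functions in the unit disc with sum zero. We prove that $R_6=2-\sqrt3$. More precisely, the conjecture for holomorphic curves omitting six hyperplanes in $\PP^4$ holds on a subdomain of the disc if and only if its hyperbolic diameter is at most $\log 3$. For arbitrary $p$, we characterize the admissible domains by an extremal problem for $\lfloor (p-1)/2\rfloor$ harmonic functions. It follows that $R_{2m+2}=R_{2m+1}$ for every $m$. We also show that $R_7<R_6$.
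\end{abstract}

\maketitle

\section{Introduction}

This article concerns the size of the region on which Cartan's conjecture on holomorphic curves omitting hyperplanes is true. We begin with its statement. Put $D(r)=\{|z|<r\}$ and $\DD=D(1)$. A \emph{unit} is a holomorphic function without zeros. A \emph{Borel sequence of length $p$} is a sequence of $p$-tuples $(f_1,\dots,f_p)$ of units on $\DD$ such that
\begin{equation}\label{borel}
f_1+\cdots+f_p=0 .
\end{equation}
The index of the sequence will always be suppressed. Such tuples represent holomorphic maps from $\DD$ to the complement of $p$ hyperplanes in general position in $\PP^{p-2}$.

Let $\Omega\subset\DD$ be a domain. A set $I\subset\{1,\dots,p\}$ is a \emph{C-class on $\Omega$} if there is $k\in I$ such that the quotients $f_j/f_k$, $j\in I$, are locally uniformly bounded on $\Omega$, and $\sum_{j\in I}f_j/f_k\to0$ locally uniformly on $\Omega$. We say that a Borel sequence \emph{splits on $\Omega$} if, along some subsequence, $\{1,\dots,p\}$ is a disjoint union of C-classes on $\Omega$.

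\begin{conjecture}[Cartan \cite{Cartan}]\label{conj}
Every Borel sequence splits on $\DD$.
\end{conjecture}

Cartan proved this for $p\le4$. Eremenko \cite{Er1} disproved it for all $p\ge5$, and proposed in \cite{Er2} that it should hold on a smaller disc depending only on $p$. In other words, the number
\[
R_p:=\sup\{r\le1:\ \text{every Borel sequence of length $p$ splits on } D(r)\}
\]
should be positive. He proved this for $p=5$, and Eremenko, Xu and Zhang \cite{EXZ} have recently proved it for all $p$. What remains is to find $R_p$. Apart from $R_3=R_4=1$, the only value known to us is $R_5=2-\sqrt3$.

Our first result settles the next case, for all domains at once. We use the hyperbolic metric $2|dz|/(1-|z|^2)$ on $\DD$.

\begin{theorem}\label{six}
Let $\Omega\subset\DD$ be a domain. Every Borel sequence of length six splits on $\Omega$ if and only if the hyperbolic diameter of $\Omega$ is at most $\log3$. In particular,
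\[
R_6=2-\sqrt3 .
\]
\end{theorem}

The equality $R_6=R_5$ is a case of a general law, as is Cartan's $R_4=R_3$.

\begin{theorem}\label{parity}
For every $m\ge1$ we have $R_{2m+2}=R_{2m+1}$. Moreover,
\[
R_p\le\frac{5-\sqrt{21}}2<2-\sqrt3\qquad\text{for all } p\ge7 .
\]
\end{theorem}

\begin{remark*}
Thus $R_p=2-\sqrt3$ exactly for $p=5$ and $p=6$. We do not determine $R_p$ for any $p\ge7$, and we do not claim that the bound above is sharp for $p=7$.
\end{remark*}

The number of functions is in fact not what governs the radius. Call two indices $i,j$ equivalent if $f_i'/f_i-f_j'/f_j$ is locally uniformly bounded on $\DD$. The equivalence classes are the \emph{blocks} of the sequence. A block is \emph{nontrivial} if it has at least two elements.

\begin{theorem}\label{twoblocks}
Consider a Borel sequence of any length, all of whose subsequences have at most two nontrivial blocks. Then it splits on every domain of hyperbolic diameter at most $\log3$. The constant $\log 3$ cannot be increased.
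\end{theorem}

All three theorems rest on a criterion in terms of harmonic majorants.

\begin{definition}\label{exc}
A tuple $(z_1,\dots,z_m)\in\DD^m$ is \emph{exceptional} if there are harmonic functions $u_1,\dots,u_m$ on $\DD$ with $u_k(z_k)<0$ for $1\le k\le m$, and with the following property. For arbitrarily large real $M$, there are holomorphic functions $\phi_1,\dots,\phi_m$ on $\DD$ such that
\begin{equation}\label{excdef}
\phi_1+\cdots+\phi_m=1\qquad\text{and}\qquad \log|\phi_k|\le Mu_k\quad(1\le k\le m).
\end{equation}
\end{definition}

\begin{theorem}\label{main}
Let $m\ge1$ and let $\Omega\subset\DD$ be a domain.
\begin{enumerate}
\item[{\rm(a)}] Suppose that $\Omega^m$ contains no exceptional tuple. Then every Borel sequence of length at most $2m+2$ splits on $\Omega$. So does every Borel sequence all of whose subsequences have at most $m$ nontrivial blocks.
\item[{\rm(b)}] Suppose that $\Omega^m$ contains an exceptional tuple. Then for every $p\ge2m+1$ there is a Borel sequence of length $p$ which does not split on $\Omega$.
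\end{enumerate}
\end{theorem}

\begin{remark*}
The set of exceptional tuples is open and invariant under the automorphisms of $\DD$. An exceptional tuple stays exceptional when any point is appended to it, since we may add the function $\phi=0$ with $u=-1$.
\end{remark*}

The study of \eqref{borel} in the disc goes back to Bloch \cite{Bloch} and Cartan \cite{Cartan}; see \cite[Chapter VIII]{Lang} and \cite{Er3} for accounts. Cartan showed that, along a subsequence, either all the indices form one C-class on $\DD$ or there are two disjoint C-classes. Yamanoi \cite{Yam} strengthened this and extended it to subvarieties of semi-abelian varieties. When $p=5$, two disjoint C-classes leave at most one index over, and the problem becomes one about an equation with three terms. When $p=6$, two indices may be left over, and the corresponding functions may cancel each other on part of the disc. Further, the various quotients $f_i/f_j$ may grow at incomparable rates.

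Our proof treats the largest rate first, by means of subharmonic limits as in \cite{Er2,Er3}. Quotients of smaller growth are absorbed into the coefficients, and the resulting equation is differentiated term by term. This is Borel's method \cite{Borel}; a reduction of the same kind for units of function fields is carried out in \cite[Section 4]{GNSW}. It removes every group of terms without exponential cancellation, at the price of creating some zeros. We then remove those zeros by a derivative of unbounded order, which costs nothing in the limit. No fixed fraction of the radius is lost at any step, and this is why the criterion is exact.

We claim no novelty for five functions. As far as we know, the value of $R_5$ is due to Tishchenko; see also \cite{EXZ}. Section \ref{sec:pairs} gives the five-function estimate in the form that we need, following the method of \cite{Er1,Er2}.

Section \ref{sec:prelim} fixes the notation and recalls two known results. Section \ref{sec:wr} contains two lemmas on Wronskians. Theorem \ref{main} is proved in Section \ref{sec:main}, Theorems \ref{six} and \ref{twoblocks} in Section \ref{sec:pairs}, and Theorem \ref{parity} in Section \ref{sec:triples}.

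\section{Preliminaries}\label{sec:prelim}

\subsection{Classes and blocks}
Convergence of functions is locally uniform unless we say otherwise. We discard finitely many members of a sequence without comment.

A Borel sequence is \emph{sorted} if the following two conditions hold for every pair $i,j$.
\begin{enumerate}
\item[(S1)] Either $f_i/f_j$ converges on $\DD$ to a unit, or $\max_L\bigl|\log|f_i/f_j|\bigr|\to\infty$ for some compact set $L\subset\DD$.
\item[(S2)] Either $i$ and $j$ lie in the same block, or $\max_L|f_i'/f_i-f_j'/f_j|\to\infty$ for some compact set $L\subset\DD$.
\end{enumerate}
By Montel's theorem, every Borel sequence has a sorted subsequence. The first alternative in (S1) is an equivalence relation, whose equivalence classes we call \emph{classes}. Each class lies in a block. Subsequences of a sorted sequence are sorted and have the same classes and blocks.

We need the following part of Yamanoi's improvement of Cartan's theorem.

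\begin{theorem}[{\cite[Section 1]{Yam}}]\label{yam}
For every Borel sequence there are indices $i\ne j$ such that $f_i/f_j$ converges on $\DD$ to a unit along a subsequence.
\end{theorem}

\subsection{Sequences of subexponential growth}
We recall the compactness theorem for subharmonic functions.

\begin{lemma}[{\cite[Theorem 4.1.9]{Hor}}]\label{compact}
Let $v_n$ be subharmonic functions on a domain, uniformly bounded above on compact sets. Then either $v_n\to-\infty$ locally uniformly, or a subsequence converges in $L^1_{\rm loc}$ to a subharmonic function $v$. Along that subsequence, $\limsup\sup_Lv_n\le\sup_Lv$ for every compact set $L$.
\end{lemma}

Fix $0<\rho<1$ and a sequence of positive numbers $M\to\infty$. Let $\cR$ be the ring of sequences $g$ of holomorphic functions on $D(\rho)$ such that
\begin{equation}\label{subexp}
\limsup M^{-1}\max_L\log|g|\le0\qquad\text{for every compact } L\subset D(\rho).
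\end{equation}
We call $g\in\cR$ \emph{negligible} if the inequality \eqref{subexp} is strict for every $L$. We call it \emph{full} if $M^{-1}\log|g|\to0$ in $L^1_{\rm loc}$. The negligible elements form an ideal. By Cauchy's estimates, both $\cR$ and this ideal are stable under differentiation. A product of full elements is full.

\begin{lemma}\label{dich}
Every $g\in\cR$ is negligible or full along a subsequence.
\end{lemma}

\begin{proof}
Apply Lemma \ref{compact} to $M^{-1}\log|g|$. If the limit is $-\infty$, then $g$ is negligible. Otherwise the limit $v$ satisfies $v\le0$. By the maximum principle, either $v\equiv0$ or $v<0$ everywhere. In the second case $\sup_Lv<0$ for every compact $L$, by upper semicontinuity.
\end{proof}

\begin{lemma}\label{factor}
Let $g\in\cR$ be full.
\begin{enumerate}
\item[{\rm(a)}] For $0<\sigma<\rho$ we can write $g=Pe$ on $D(\sigma)$, where $P$ is a monic polynomial of degree $o(M)$ and $e$ is a unit with $M^{-1}\log|e|\to0$ on $D(\sigma)$.
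\item[{\rm(b)}] There is a sequence of circles $\Gamma=\{|z|=t\}$ with $\rho/4\le t\le\rho/2$, such that $\log|g|=o(M)$ uniformly on $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The measures $M^{-1}\Delta\log|g|$ tend weakly to zero. Hence the zeros $w_1,\dots,w_N$ of $g$ in $D(\sigma)$, listed with multiplicity, number $N=o(M)$. Put $P=\prod(z-w_i)$. The norm of $\log|z-w|$ in $L^1(\DD)$ is bounded for $w\in\DD$, so $M^{-1}\log|P|\to0$ in $L^1(\DD)$. The harmonic functions $M^{-1}\log|e|$ therefore tend to zero in $L^1(D(\sigma))$, and hence locally uniformly. This proves (a).

For (b), take $\sigma=3\rho/4$. On $|z|=t$ we have $\log|P|\ge\sum_i\log\bigl|t-|w_i|\bigr|$. The mean of the right side over $t\in[\rho/4,\rho/2]$ is at least $-CN$, where $C$ depends only on $\rho$. So $\log|g|\ge-o(M)$ on one of these circles. The upper bound follows from \eqref{subexp}.
\end{proof}

\section{Some lemmas on Wronskians}\label{sec:wr}

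We keep $\rho$, $M$ and $\cR$ as above, and write $W$ for the Wronskian. The first lemma will allow us to eliminate a term from an equation without destroying the others.

\begin{lemma}\label{nondeg}
Let $g_1,g_2\in\cR$ be full. Let $F_1,F_2$ be sequences of units on $D(\rho)$ such that $M^{-1}\log|F_i|$ converges to a harmonic function $u_i$, and assume that $u_1-u_2$ is not constant. Then
\[
g:=\frac{W(g_1F_1,g_2F_2)}{F_1F_2}=g_1g_2'-g_1'g_2+\Bigl(\frac{F_2'}{F_2}-\frac{F_1'}{F_1}\Bigr)g_1g_2
\]
belongs to $\cR$ and is full along a subsequence.
\end{lemma}

\begin{proof}
On compact sets $F_i'/F_i=O(M)$, so $g\in\cR$. Suppose that $g$ is negligible along a subsequence. Choose circles $\Gamma$ for $g_1g_2$ by Lemma \ref{factor}(b). We may assume that their radii converge. By \eqref{subexp}, each of $\log|g_1|$ and $\log|g_2|$ is $o(M)$ on $\Gamma$.

Put $Q=g_2F_2/(g_1F_1)$. Then $Q'/Q=g/(g_1g_2)\to0$ uniformly on $\Gamma$, so the oscillation of $\log|Q|$ on $\Gamma$ tends to zero. But $M^{-1}\log|Q|=u_2-u_1+o(1)$ there. Thus $u_2-u_1$ is constant on a circle, and hence on $D(\rho)$. This contradicts the assumption, and Lemma \ref{dich} completes the proof.
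\end{proof}

The second lemma is a version of an argument of Cartan \cite{Cartan}.

\begin{lemma}\label{relation}
Let $g_1,\dots,g_q\in\cR$ be full, and suppose that $W(g_1,\dots,g_q)$ is negligible. Then, along a subsequence, there are sequences of constants $c_j$ with $|c_j|\le1$, and an index $l$ with $c_l=1$, such that $\sum_jc_jg_j$ is negligible.
\end{lemma}

\begin{proof}
For $J\subset\{1,\dots,q\}$ let $W_J\in\cR$ be the Wronskian of the $g_j$ with $j\in J$, and put $W_\emptyset=1$. By Lemma \ref{dich} we may assume that each $W_J$ is negligible or full. Choose a minimal $J$ for which $W_J$ is negligible. Then $|J|\ge2$. Fix $b\in J$. Expanding a determinant with a repeated row, we get
\[
\sum_{a\in J}\gamma_ag_a=0,\qquad\text{where }\ \gamma_a=\pm \frac{W_{J\setminus\{a\}}}{W_{J\setminus\{b\}}}\ \text{ and }\ \gamma_b=1 .
\]
Jacobi's identity for Wronskians gives
\[
\gamma_a'=\pm\frac{W_{J\setminus\{a,b\}}\,W_J}{W_{J\setminus\{b\}}^2}\qquad(a\ne b).
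\]
Choose circles $\Gamma$ for the full element $W_{J\setminus\{b\}}$. There is $\eta>0$ such that $|\gamma_a'|\le e^{-2\eta M}$ on $\Gamma$. Let $c_a$ be the value of $\gamma_a$ at a point of $\Gamma$, and put $c_j=0$ for $j\notin J$. Then
\[
\Bigl|\sum c_ag_a\Bigr|=\Bigl|\sum(c_a-\gamma_a)g_a\Bigr|\le e^{-\eta M}
\]
on $\Gamma$, and therefore on $D(\rho/4)$.

Now divide by a coefficient $c_l$ of largest modulus. This modulus is at least $1$, and we may assume that $l$ is fixed. The resulting combination lies in $\cR$ and is at most $e^{-\eta M}$ in modulus on $D(\rho/4)$. It has no full subsequence, so it has a negligible one.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

\subsection{The key proposition}
The next result says that a class must cancel unless some other function dominates it.

\begin{proposition}\label{key}
Let $\Omega\subset\DD$ be a domain such that $\Omega^m$ contains no exceptional tuple. Let $(f_1,\dots,f_p)$ be a sorted Borel sequence, and let $S$ be the class of the index $1$. Assume that
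\begin{enumerate}
\item[{\rm(i)}] there are a nonempty compact set $K\subset\Omega$ and a constant $C$ such that $\min_K|f_j/f_1|\le C$ for all $j$ and all members of the sequence;
\item[{\rm(ii)}] at most $m$ nontrivial blocks do not contain $1$.
\end{enumerate}
Then $\sum_{j\in S}f_j/f_1\to0$ on $\DD$.
\end{proposition}

\begin{proof}
We use induction on $p$. If $S=\{1,\dots,p\}$, the assertion is \eqref{borel}; this covers $p=2$. So assume that $S$ is a proper subset, and normalize $f_1=1$. The sum $\sum_{j\in S}f_j$ converges on $\DD$. It is therefore enough to prove that it tends to zero on some disc along some subsequence, and we may pass to subsequences freely.

Choose $\rho_0<1$ so close to $1$ that $K/\rho_0\subset\Omega$, and that $D(\rho_0)$ contains the finitely many compact sets $L$ in (S1) and (S2). Note that $K\subset D(\rho_0)$. Fix $\rho$ with $\rho_0<\rho<1$.

\medskip
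\textbf{Step 1}: shorter relations. We claim the following.
\begin{itemize}
\item[$(*)$] Let $c_1,\dots,c_p$ be bounded sequences of constants, one of which is identically zero. If $E:=\sum_jc_jf_j\to0$ on $D(\rho)$, then $\sum_{j\in S}c_jf_j\to0$ on $D(\rho_0)$ along a subsequence.
\end{itemize}
We may assume that each $c_j$ converges, and is either always zero or never zero. Put $S'=\{j\in S:\lim c_j\ne0\}$. If $S'$ is empty, there is nothing to prove. Otherwise pick $i\in S'$. Omit the zero terms from $(c_jf_j)_j$, and replace $c_if_i$ by $c_if_i-E$. The latter equals $c_if_i(1+o(1))$ uniformly on $D(\rho_0)$. After the substitution $z\mapsto\rho_0z$ we obtain a Borel sequence of length less than $p$, which we may assume to be sorted.

By the choice of $\rho_0$, its blocks are the old blocks with the omitted indices removed. As $i$ and $1$ lie in the same block, (ii) holds for the index $i$. Since the $c_j$ are bounded, (i) holds for $i$ with the compact set $K/\rho_0$.

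We check that the class of $i$ is $S'$. It clearly contains $S'$. Conversely, let $j$ belong to it, so that $\log|c_jf_j|$ is locally bounded on $D(\rho_0)$. Then (i) shows that $|c_j|$ is bounded away from zero. Hence $\log|f_j|$ is locally bounded on $D(\rho_0)$, and $j\in S'$. The induction hypothesis now gives $(*)$.

\medskip
\textbf{Step 2}: the scale. For $0<s<1$ put
\[
T(s)=\sum_{j=1}^p\frac1{2\pi}\int_0^{2\pi}\bigl|\log|f_j(se^{i\theta})|\bigr|\,d\theta .
\]
This is a finite nondecreasing function of $s$. Since $S$ is a proper subset, (S1) and the Poisson formula give $T(\rho)\to\infty$. There is a sequence of radii $s\ge\rho$ with
\begin{equation}\label{growth}
s+1/T(s)<1\qquad\text{and}\qquad T\bigl(s+1/T(s)\bigr)\le2T(s).
\end{equation}
Indeed, start from $s=\rho$ and replace $s$ by $s+1/T(s)$ as long as the second inequality fails. All the radii obtained are at most $\rho+2/T(\rho)<1$, and $T$ at least doubles each time. So the process stops.

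Put $M=T(s)$, and let $\cR$ be the ring attached to $\rho$ and $M$. By the Poisson formula the functions $M^{-1}\log|f_j|$ are locally bounded on $D(\rho)$. We may assume that they converge there to harmonic functions $u_j$. Condition (i) gives
\begin{equation}\label{minK}
\min_Ku_j\le0\qquad(1\le j\le p).
\end{equation}
Let $Z=\{j:u_j\equiv0\}$. Then $S\subset Z$.

\medskip
\textbf{Step 3}: the case $Z=\{1,\dots,p\}$. Apply the Schwarz integral formula to $\log f_j$ on the circle of radius $s+1/M$, and use \eqref{growth}. This gives
\[
|(\log f_j)^{(k)}|\le4\,k!\,M^{k+2}\qquad\text{for } |z|\le s \text{ and } k\ge1 .
\]
By \eqref{borel}, the Wronskian $W=W(f_2,\dots,f_p)$ agrees up to sign with the Wronskian of any $p-1$ of the $f_j$. At each point we omit the function of largest modulus, and obtain
\begin{equation}\label{cartanineq}
\log|W|\le\sum_j\log|f_j|-\max_j\log|f_j|+O(\log M)\qquad(|z|\le s).
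\end{equation}
The mean of $\log|f_j|$ over $|z|=s$ is $\log|f_j(0)|=o(M)$. So the mean of $\sum_j\log^+|f_j|$ is $M/2+o(M)$. Since $f_1=1$, we have $\max_j\log|f_j|\ge p^{-1}\sum_j\log^+|f_j|$. Thus \eqref{cartanineq} shows that the mean of $\log|W|$ over $|z|=s$ is at most $-M/(3p)$. By subharmonicity the same bound holds on all smaller concentric circles.

In the present case every $f_j$ is a full element of $\cR$. We have just shown that $W\in\cR$ has no full subsequence, so we may assume that it is negligible. Lemma \ref{relation} gives bounded constants $c_j$ with $c_1=0$, with $c_l=1$ for some $l$, and with $\sum c_jf_j\to0$ on $D(\rho)$. Then $(*)$ applies to both $(c_j)$ and $(1-c_j)$. Adding the two conclusions proves the proposition in this case.

From now on we assume that $Z$ is a proper subset.

\medskip
\textbf{Step 4}: grouping the terms. Put $i$ and $j$ in the same \emph{cluster} if $u_i-u_j$ is constant. Each block lies in a cluster. In each cluster $A$ choose an index $j$ with the largest $u_j$, and write $F_A=f_j$ and $u_A=u_j$ for it. In the cluster $A_0$ of the index $1$ we may take $F_{A_0}=1$, by \eqref{minK}. Then
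\begin{equation}\label{grouped}
\sum_Ag_AF_A=0,\qquad\text{where }\ g_A=\sum_{j\in A}f_j/F_A\in\cR .
\end{equation}
We may assume that each $g_A$ is negligible or full.

For $j\in A_0\setminus Z$ the function $u_j$ is a negative constant, so $f_j\to0$ on $D(\rho)$. If $g_{A_0}$ is negligible, it follows that $\sum_{j\in Z}f_j\to0$ on $D(\rho)$. Then $(*)$, applied to the characteristic function of $Z$, proves the proposition. It remains to show that $g_{A_0}$ cannot be full. Suppose that it is.

Let $A_1,\dots,A_q$ be the clusters with negligible $g_A$. We claim that $q\le m$. For such a cluster $A$, take the functions $f_j/F_A$, $j\in A$, and replace the one belonging to the chosen index by $1-g_A$. These are units on $D(\rho_0)$ with sum zero. By Theorem \ref{yam} there are $i\ne j$ in $A$ such that $f_i/f_j$ converges to a unit on $D(\rho_0)$ along a subsequence. By (S2) and the choice of $\rho_0$, the indices $i$ and $j$ lie in one block. Thus each of $A_1,\dots,A_q$ contains a nontrivial block, and none contains $1$. The claim follows from (ii).

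\medskip
\textbf{Step 5}: elimination. Let $B\ne A_0$ be a cluster with $g_B$ full. Take the Wronskian of $g_BF_B$ with \eqref{grouped} and divide by $F_B$. We obtain
\[
\sum_{A\ne B}g_A^*F_A=0,\qquad g_A^*=g_Bg_A'-g_B'g_A+\Bigl(\frac{F_A'}{F_A}-\frac{F_B'}{F_B}\Bigr)g_Ag_B .
\]
If $g_A$ is negligible, so is $g_A^*$. If $g_A$ is full, then so is $g_A^*$ along a subsequence, by Lemma \ref{nondeg}. Repeating this, we remove all the clusters with full coefficient except $A_0$. Writing $F_k=F_{A_k}$ and $U_k=u_{A_k}$, we arrive at an identity
\begin{equation}\label{reduced}
G_0=G_1F_1+\cdots+G_qF_q ,
\end{equation}
where $G_0$ is full and $G_1,\dots,G_q$ are negligible. In particular $q\ge1$.

\medskip
\textbf{Step 6}: removing the zeros of $G_0$. Fix $\rho_0<\rho_1<\sigma<\rho$. By Lemma \ref{factor}(a), write $G_0=Pe$ on $D(\sigma)$, with $P$ monic of degree $N=o(M)$. Put $\Phi_k=G_kF_k/e$. Then $\Phi_1+\cdots+\Phi_q=P$ by \eqref{reduced}. Since the $G_k$ are negligible, there is $\eta>0$ such that
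\[
\log|\Phi_k|\le M(U_k-3\eta)\qquad\text{for } |z|\le\rho_1\text{ and } 1\le k\le q.
\]
Choose $0<\delta<\rho_1-\rho_0$ such that $|U_k(z')-U_k(z)|\le\eta$ whenever $|z|\le\rho_0$ and $|z'-z|\le\delta$. Define
\[
\phi_k=\Phi_k^{(N)}/N!\,.
\]
Because $P$ is monic of degree $N$, we have $\phi_1+\cdots+\phi_q=1$. Cauchy's estimate on circles of radius $\delta$ gives
\[
\log|\phi_k|\le M(U_k-2\eta)+N\log(1/\delta)\le M(U_k-\eta)\qquad\text{on } D(\rho_0).
\]
By \eqref{minK} there is $z_k\in K$ with $U_k(z_k)-\eta<0$. The substitution $z\mapsto\rho_0z$ now shows that $(z_1/\rho_0,\dots,z_q/\rho_0)\in\Omega^q$ is exceptional. Appending $m-q$ points of $\Omega$, we get an exceptional tuple in $\Omega^m$. This contradiction completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}[Proof of {\rm(a)}]
We order the indices by domination, as in \cite{EXZ}. Pass to a sorted subsequence, and write $i\prec j$ if $f_i/f_j\to0$ on $\Omega$. After passing to a further subsequence, there are a nonempty compact set $K\subset\Omega$ and a constant $C$ such that, for every pair $i,j$, either $i\prec j$, or $\min_K|f_j/f_i|\le C$ for all members of the sequence. The relation $\prec$ is a strict partial order, and its maximal elements form a union of classes.

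Let $i$ be maximal. Then condition (i) of Proposition \ref{key} holds with $i$ in place of $1$. Condition (ii) holds under either hypothesis of (a): if $p\le2m+2$, then the other $p-1$ indices contain at most $m$ disjoint pairs. So the sum of $f_j/f_i$ over the class of $i$ tends to zero.

Attach each non-maximal index $j$ to the class of one maximal $i$ with $j\prec i$. This gives a partition of $\{1,\dots,p\}$ into C-classes on $\Omega$.
\end{proof}

\begin{proof}[Proof of {\rm(b)}]
We argue as in \cite{Er1}. Take $z_k\in\Omega$, $u_k$ and $\phi_k$ as in Definition \ref{exc}, with $M\to\infty$. Let $F_k$ be a unit with $\log|F_k|=Mu_k$. Consider the $2m$ units
\[
2F_k+\phi_k,\qquad -2F_k\qquad(1\le k\le m),
\]
together with $p-2m$ copies of the constant $-1/(p-2m)$. They form a Borel sequence of length $p$. Each of the first $2m$ functions tends to zero at some point of $\Omega$.

Suppose that, along a subsequence, one of the $p-2m$ constants belongs to a C-class $I$ on $\Omega$. The function by which we divide in the definition of a C-class is then locally bounded away from zero on $\Omega$. So it is one of these constants, and all the functions in $I$ are locally bounded on $\Omega$. Those among the first $2m$ are units tending to zero at a point. They tend to zero on $\Omega$, by the theorems of Montel and Hurwitz. The normalized sum over $I$ therefore tends to a positive integer, which is a contradiction.
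\end{proof}

\section{Proof of Theorems \ref{six} and \ref{twoblocks}}\label{sec:pairs}

Write $d$ for the hyperbolic distance. For $|\xi|=1$ let
\[
P_\xi(z)=\frac{1-|z|^2}{|\xi-z|^2}=1+2\Re\sum_{j\ge1}(z/\xi)^j
\]
be the Poisson kernel.

\begin{lemma}\label{harnack}
Let $z_0$ lie on the geodesic segment joining $z_1$ and $z_2$, and put $d_k=d(z_0,z_k)$. If $d_1+d_2\le\log3$, then every nonnegative harmonic function $a$ on $\DD$ satisfies
\[
a(z_0)\le e^{-d_1}a(z_1)+e^{-d_2}a(z_2).
\]
\end{lemma}

\begin{proof}
Pass to the upper half-plane, with $z_0=i$, $z_1=ix$ and $z_2=i/y$, where $x=e^{d_1}$ and $y=e^{d_2}$. By the Herglotz representation it suffices to treat $a(z)=(1+\tau^2)\Im z/|z-\tau|^2$ for real $\tau$; the case $\tau=\infty$ follows by continuity. Here $a(z_0)=1$, and the right side is
\[
\frac1{1+\alpha}+\frac1{1+\beta},\qquad\text{where }\ \alpha=\frac{x^2-1}{1+\tau^2},\quad \beta=\frac{\tau^2(y^2-1)}{1+\tau^2}.
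\]
This is at least $1$ exactly when $\alpha\beta\le1$. Since $1\le xy\le3$, we have
\[
\alpha\beta\le\tfrac14(x^2-1)(y^2-1)\le\tfrac14(xy-1)^2\le1 .\qedhere
\]
\end{proof}

\begin{proposition}\label{pairs}
A pair $(z_1,z_2)$ is exceptional if and only if $d(z_1,z_2)>\log3$.
\end{proposition}

\begin{proof}
Let $(z_1,z_2)$ be exceptional, with $u_k$ and $\phi_k$ as in \eqref{excdef} and $M\to\infty$. Then $\phi_1(z_1)\to0$ and $\phi_1(z_2)\to1$. By Lemma \ref{compact} we may assume that
\[
M^{-1}\log|\phi_1|\to v_1,\qquad M^{-1}\log|\phi_2|\to v_2,\qquad M^{-1}\log|\phi_1'|\to V
\]
in $L^1_{\rm loc}(\DD)$, with subharmonic limits. We have $v_k\le u_k$. Also $w:=\max(v_1,v_2)\ge0$, because $|\phi_1|+|\phi_2|\ge1$.

Since $\phi_1'=-\phi_2'$, Cauchy's estimate and Lemma \ref{compact} give $V(z)\le\sup_{|z'-z|\le\delta}v_k(z')$ for all small $\delta>0$ and $k=1,2$. By upper semicontinuity $V\le\min(v_1,v_2)$, so that
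\begin{equation}\label{Vw}
V+w\le v_1+v_2 .
\end{equation}

Fix $t<1$ with $z_1,z_2\in D(t)$. Let $H[\,\cdot\,]$ denote the Poisson integral over $|z|=t$, and put $a=H[w]$ and $b_k=a-H[v_k]$. These are nonnegative harmonic functions on $D(t)$. From $H[v_k]\le u_k$ and \eqref{Vw} we get
\[
b_k(z_k)>a(z_k)\qquad\text{and}\qquad V\le H[V]\le a-b_1-b_2 .
\]
Let $\gamma$ be the geodesic segment of $D(t)$ from $z_1$ to $z_2$. As $\int_\gamma\phi_1'\,dz\to1$, Lemma \ref{compact} gives $z_0\in\gamma$ with $V(z_0)\ge0$. Let $d_k$ be the hyperbolic distance in $D(t)$ from $z_0$ to $z_k$. Harnack's inequality yields
\[
a(z_0)\ge b_1(z_0)+b_2(z_0)\ge e^{-d_1}b_1(z_1)+e^{-d_2}b_2(z_2)>e^{-d_1}a(z_1)+e^{-d_2}a(z_2).
\]
By Lemma \ref{harnack}, applied in $D(t)$, we have $d_1+d_2>\log3$. Letting $t\to1$ gives $d(z_1,z_2)\ge\log3$. The inequality is strict, because the set of exceptional pairs is open.

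For the converse, note that $d(r,-r)=2\log\frac{1+r}{1-r}$ exceeds $\log3$ exactly when $r>2-\sqrt3$. By invariance it suffices to show that $(r,-r)$ is exceptional for such $r$. Put
\[
E(\zeta)=\frac1{\sqrt\pi}\int_0^\infty e^{-(\zeta+x)^2}dx .
\]
Then $E(\zeta)+E(-\zeta)=1$. If $\Re\zeta\ge0$, then $|E(\zeta)|\le e^{-\Re\zeta^2}$. Consequently $|E(\zeta)|\le1+e^{-\Re\zeta^2}$ for all $\zeta$. Now let
\[
\zeta(z)=z(1-z^4)^{-1/2},\qquad u=\tfrac18(P_i+P_{-i}-P_1).
\]
Comparing power series, we find $-\Re\zeta^2=u-\frac18P_{-1}\le u$. If $u(z)<0$, then $z$ is closer to $1$ than to $\pm i$, so $|\arg z|<\pi/4$. As $|\arg(1-z^4)^{-1/2}|<\pi/4$, we then have $\Re\zeta(z)>0$. It follows that
\[
\phi(z):=E\bigl(\sqrt M\,\zeta(z)\bigr)\qquad\text{satisfies}\qquad|\phi|\le2e^{Mu}\quad\text{on }\DD .
\]
Further, $\phi(z)+\phi(-z)=1$. The inequality $u(r)<0$ means $2(1-r)^2<1+r^2$, that is, $r>2-\sqrt3$. So for small $\epsilon>0$ the harmonic functions $u(z)+\epsilon$ and $u(-z)+\epsilon$ satisfy Definition \ref{exc}.
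\end{proof}

\begin{proof}[Proof of Theorems \ref{six} and \ref{twoblocks}]
By Proposition \ref{pairs}, the set $\Omega^2$ contains no exceptional pair exactly when $\Omega$ has diameter at most $\log3$. For $\Omega=D(r)$ this means $r\le2-\sqrt3$. Both theorems now follow from Theorem \ref{main} with $m=2$. For the sharpness in Theorem \ref{twoblocks}, observe that a sequence of length five never has more than two nontrivial blocks.
\end{proof}

\section{Proof of Theorem \ref{parity}}\label{sec:triples}

\begin{proof}[Proof of Theorem \ref{parity}]
By Theorem \ref{main}, both $R_{2m+1}$ and $R_{2m+2}$ equal the supremum of those $r\le1$ for which $D(r)^m$ contains no exceptional tuple. This proves the first assertion.

Let $\omega=e^{2\pi i/3}$ and $r_0=(5-\sqrt{21})/2$. By Theorem \ref{main}(b), it remains to show that $(r,\omega^{-1}r,\omega^{-2}r)$ is exceptional for $r_0<r<1$. We use three standard properties of the Airy function \cite[Chapter 9]{NIST}:
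\[
\sum_{k=0}^2\omega^k\Ai(\omega^k\zeta)=0,\qquad\int_0^\infty\Ai(x)\,dx=\frac13,\qquad|\Ai(\zeta)|\le Ce^{-\frac23\Re\zeta^{3/2}},
\]
where $|\arg\zeta|\le\pi$. Put $A(\zeta)=\int_0^\infty\Ai(\zeta+x)\,dx$. Then $A'=-\Ai$, and the first two properties give
\begin{equation}\label{airysum}
A(\zeta)+A(\omega\zeta)+A(\omega^2\zeta)=1 .
\end{equation}
We also have
\begin{equation}\label{airybound}
|A(\zeta)|\le C'(1+|\zeta|)\,e^{-\frac23\Re\zeta^{3/2}} .
\end{equation}
For $|\arg\zeta|\le\pi/3$ this follows from the defining integral, because $\frac{d}{dx}\frac23\Re(\zeta+x)^{3/2}=\Re(\zeta+x)^{1/2}\ge\sqrt x$. For the other $\zeta$, integrate $A'$ along the segment from $0$ to $\zeta$, on which $-\Re\zeta^{3/2}$ is nonnegative and nondecreasing.

Now let
\[
\zeta(z)=z(1-z^3)^{-2/3},\qquad u=\tfrac16(P_\omega+P_{\omega^2}-P_1).
\]
We claim that
\begin{equation}\label{majorant}
-\Re\zeta(z)^{3/2}\le u(z)\qquad\text{on }\DD .
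\end{equation}
The number $\zeta^3=z^3/(1-z^3)^2$ is negative only if $z^3$ is negative. So $\zeta(z)$ is negative only if $z$ is negative. Hence $\zeta^{3/2}=w^3/(1-w^6)$ off the negative axis, where $w^2=z$ and $\Re w\ge0$. Put $Q_j=P_{e^{\pi ij/3}}(w)$ for $0\le j\le5$. Comparing power series gives
\[
\Re\frac{w^3}{1-w^6}=\frac1{12}\sum_{j=0}^5(-1)^jQ_j\qquad\text{and}\qquad P_{\omega^j}(z)=\frac{Q_j+Q_{j+3}}2\quad(j=0,1,2).
\]
Therefore $u+\Re\zeta^{3/2}=\frac16(Q_2+Q_4-Q_3)$. Since $\Re w\ge0$, the point $w$ is at least as close to one of $e^{\pm2\pi i/3}$ as to $-1$. Thus $Q_3\le\max(Q_2,Q_4)$. This proves \eqref{majorant} off the negative axis, and by continuity everywhere.

For $0<x<1$, the inequality $u(x)<0$ means $2(1-x)^2<1+x+x^2$, that is, $x>r_0$. Choose $t<1$ with $tr>r_0$, and $\epsilon>0$ with $u(tr)+\epsilon<0$. For $k=0,1,2$ put
\[
\phi_k(z)=A\bigl((3M/2)^{2/3}\zeta(\omega^ktz)\bigr),\qquad u_k(z)=u(\omega^ktz)+\epsilon .
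\]
As $\zeta(\omega z)=\omega\zeta(z)$, identity \eqref{airysum} gives $\phi_0+\phi_1+\phi_2=1$. The function $\zeta$ is bounded on $D(t)$, so \eqref{airybound} and \eqref{majorant} give $\log|\phi_k|\le Mu_k$ on $\DD$ for all large $M$. Finally, $u_k(\omega^{-k}r)<0$. The triple is therefore exceptional.
\end{proof}

\end{document}
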